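# The sharp spectral gap for convergence of delocalized eta invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott's delocalized eta invariant converges whenever the spectral gap exceeds one half of the propagation speed times the growth rate of the conjugacy class. This lowers the threshold of Chen, Wang, Xie and Yu by a factor of at least four, and the constant one half is optimal. We construct invertible twisted Dirac operators on universal covers of closed 7-manifolds, with gap arbitrarily close in ratio to the threshold, whose eta integral diverges exponentially. This answers a question of Piazza and Schick. In contrast, positive scalar curvature gives convergence for every group and every conjugacy class.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold and $\widetilde M$ a connected regular cover with deck group $G$. Let $D$ be the lift to $\widetilde M$ of a self-adjoint first-order elliptic differential operator. Its propagation speed $c_D$ is the supremum of the norm of its symbol on unit covectors, so $c_D=1$ for Dirac operators. Its gap is
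$$\sigma(D)=\inf\{|x|:x\in\operatorname{spec}D,\ x\ne0\}.$$

Fix a relatively compact fundamental domain $\mathcal F$ and a point $o\in\mathcal F$. For a conjugacy class $C\neq\{1\}$, Lott [L] defined
$$\eta_C(D)=\frac1{\sqrt\pi}\int_0^\infty \operatorname{tr}_C(De^{-tD^2})\frac{dt}{\sqrt t},\qquad \operatorname{tr}_CT=\sum_{g\in C}\int_{\mathcal F}\operatorname{tr}T(x,gx)\,dx .$$
Put $|g|=d(o,go)$. For nonempty $Z\subset G$ put
$$\delta_Z=\limsup_{r\to\infty}\frac1r\log\#\{g\in Z:|g|\le r\}.$$

### Previous results

When $\sigma(D)>0$, the integral converges for classes of polynomial growth [L, PS1] and for hyperbolic groups [L, Pu]. Piazza and Schick [PS2] found a divergent example without a gap. They asked whether divergence can occur for invertible $D$; see [PS2, Remark 3.2] and the formulation in [CWXY, §3.1].

For arbitrary groups, the best result I know is that of Chen, Wang, Xie and Yu [CWXY, Theorem 1.1]. It gives convergence when
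$$\sigma(D)>2c_DK_C/\tau_C .$$
Here $K_C$ bounds the exponential growth rate of $C$ in a word length $\ell$, and $\tau_C=\liminf_{g\in C}|g|/\ell(g)$. In particular $\delta_C\le K_C/\tau_C$. The later papers [WXY1, WXY2] also need a large gap or large scalar curvature for general groups, and [WXY1] records convergence for invertible operators as open.

### New results

**Theorem A.** If $\sigma(D)>\frac12c_D\delta_C$, then $\eta_C(D)$ converges absolutely.

**Theorem B.** For every $0<\theta<\frac12$ there are a closed connected Riemannian spin 7-manifold with fundamental group $G$, a Hermitian bundle with unitary connection, and a conjugacy class $C\ne\{1\}$ with the following properties. The twisted Dirac operator $D$ on the universal cover is invertible, $\sigma(D)>\theta\delta_G\ge\theta\delta_C$, and
$$\limsup_{T\to\infty}\frac1T\log\left|\int_0^T\operatorname{tr}_C(De^{-tD^2})\frac{dt}{\sqrt t}\right|>0 .$$

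Thus the constant in Theorem A is optimal, and invertibility does not imply even conditional convergence.

**Theorem C.** Suppose $D^2=\nabla^*\nabla+\mathcal R$, where $\nabla$ is a unitary connection and the endomorphism $\mathcal R$ is pointwise positive definite. Then $\eta_C(D)$ converges absolutely for every $C\ne\{1\}$. This applies to the spin Dirac operator of every metric of positive scalar curvature.

The estimates also improve the higher-degree result [CWXY, Theorem 1.2]. Let $\varphi$ be a cyclic $2n$-cocycle on $\mathbb CG$, supported on $\{g_0\cdots g_{2n}\in C\}$, with $|\varphi(g_0,\dots,g_{2n})|\le c\,e^{\alpha\sum|g_i|}$ for some $\alpha\ge0$. Put $u_s(x)=\exp\big(2\sqrt\pi i\int_{-\infty}^{sx}e^{-y^2}dy\big)$ and $u_s=u_s(D)$. The higher eta invariant of [CWXY] is
$$\eta_\varphi(D)=\frac{n!}{\pi i}\int_0^\infty(\varphi\#\operatorname{Tr})\Big(\dot u_su_s^{-1}\otimes\big((u_s-1)\otimes(u_s^{-1}-1)\big)^{\otimes n}\Big)ds .$$

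**Theorem D.** If $D$ is invertible and $\sigma(D)>c_D(\frac12\delta_G+\alpha)$, then $\eta_\varphi(D)$ converges absolutely. Under the hypothesis of Theorem C there is $\alpha_0>0$ such that it converges absolutely whenever $\alpha\le\alpha_0$, hence for all $\varphi$ of subexponential growth.

In the notation of [CWXY], this replaces the threshold $2c_D(K_G+K_\varphi)/\tau$ by $c_D(K_G/2+K_\varphi)/\tau$.

I do not decide the endpoint $\sigma(D)=\frac12c_D\delta_C$, nor whether Theorem B holds without a twisting bundle.

### Method

Theorem A uses the finite propagation method of [CGT]. Theorem C is a short application of classical semigroup domination [HSU]. Kernel estimates in $L^1$ under positive scalar curvature also appear in recent work on simplicial volume [MWXYZ].

Theorem B is the main work. As in [PS2], we force a chosen set of positive words into one conjugacy class, and this gives divergence for an operator on a graph. The difficulty is to keep the divergence when passing to a closed manifold with the right fundamental group. For this we construct a Banach algebra on which $\operatorname{tr}_C$ is continuous and in which the divergence comes from an isolated part of the spectrum. It then survives perturbation.

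Throughout, $c$ denotes a positive constant that may change from line to line. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

## 2. Convergence

Identify the $L^2$-sections on $\widetilde M$ with $\ell^2(G;\mathcal H)$, where $\mathcal H$ is the space of $L^2$-sections over $\mathcal F$. A bounded equivariant operator is a formal sum $T=\sum T_g\,g$, acting by $(Tu)(h)=\sum_gT_gu(hg)$. Then $\operatorname{tr}_CT=\sum_{g\in C}\operatorname{Tr}T_g$. For $\alpha\ge0$ the norm
$$\|T\|_{(\alpha)}=\sum_g e^{\alpha|g|}\|T_g\|_1$$
is submultiplicative.

The integrals defining $\eta_C$ and $\eta_\varphi$ converge absolutely on $(0,1]$ with no assumption on the spectrum [CWXY, Propositions 3.12 and 3.27]. So only large times matter.

**Lemma 2.1.** Let $p>\frac12\dim M$ be an integer. For bounded Borel functions $\phi$,
$$\Big(\sum_g\|\phi(D)_g\|_1^2\Big)^{1/2}\le c\sup_{x\in\operatorname{spec}D}(1+x^2)^p|\phi(x)| .$$

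*Proof.* Put $\Lambda=(1+D^2)^{p/2}$. Let $1_g$ be the indicator of $g\mathcal F$, and let $\chi_g$ be the translates of a smooth compactly supported function equal to $1$ on $\mathcal F$. By Sobolev embedding, $1_g\Lambda^{-1}$ is Hilbert–Schmidt, with norm independent of $g$. Elliptic estimates give $\sum_g\|\Lambda\chi_gu\|^2\le c\|\Lambda u\|^2$. Since $1_g=(1_g\Lambda^{-1})\Lambda\chi_g$,
$$\sum_g\|1_g\phi(D)1_{\mathcal F}\|_1^2\le c\sum_g\|\Lambda\chi_g\phi(D)1_{\mathcal F}\|_2^2\le c\|\Lambda\phi(D)1_{\mathcal F}\|_2^2\le c\|\Lambda^2\phi(D)\|^2.\qquad\square$$

**Proposition 2.2.** Let $\sigma=\sigma(D)$, $\alpha\ge0$ and $\beta>c_D(\alpha+\frac12\delta_Z)$. Then
$$\sum_{g\in Z}e^{\alpha|g|}\|(De^{-tD^2})_g\|_1\le c\,e^{(\beta^2-\sigma^2)t}\qquad(t\ge1).$$

*Proof.* Let $\gamma_t(s)=\frac1{2\pi}\int e^{-t\xi^2+is\xi}d\xi$. Shifting the contour by $\pm i\beta$ gives
$$|\gamma_t^{(j)}(s)|\le c_j\,e^{\beta^2t-\beta|s|}\qquad(t\ge1).$$
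Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\psi(s-n)=1$. Then $xe^{-tx^2}=\sum_n\phi_n(x)$, where
$$\phi_n(x)=xe^{-\sigma^2t}\int\psi(s-n)\gamma_t(s)\cos\big(s\sqrt{x^2-\sigma^2}\big)\,ds .$$

The function $\phi_n$ is entire of exponential type at most $|n|+1$ and decreases rapidly on $\mathbb R$. By the Paley–Wiener theorem and finite propagation, $\phi_n(D)_g=0$ for $|g|>c_D|n|+c$.

At a point of $\operatorname{spec}D$, either $x=0$, where $\phi_n$ vanishes, or the square root is real. Integration by parts therefore gives
$$\sup_{\operatorname{spec}D}(1+x^2)^p|\phi_n(x)|\le c\,e^{(\beta^2-\sigma^2)t-\beta|n|}.$$
Choose $\delta>\delta_Z$ with $c_D(\alpha+\delta/2)<\beta$. Cauchy–Schwarz and Lemma 2.1 give
$$\sum_{g\in Z}e^{\alpha|g|}\|\phi_n(D)_g\|_1\le c\,e^{c_D(\alpha+\delta/2)|n|}\,e^{(\beta^2-\sigma^2)t-\beta|n|}.$$
Now sum over $n$. $\square$

**Proof of Theorem A.** Take $Z=C$, $\alpha=0$ and $\frac12c_D\delta_C<\beta<\sigma$. $\square$

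**Proof of Theorem C.** By compactness, $\mathcal R\ge r_0>0$. Let $p_t$ be the scalar heat kernel of $\widetilde M$. We use two classical estimates:

* domination, $|e^{-tD^2}(x,y)|\le e^{-r_0t}p_t(x,y)$ [HSU], [G, Chapter VII];
* the Gaussian bound $p_t(x,y)\le c\,t^{-\dim M/2}e^{-d(x,y)^2/(ct)}$ for $t\le1$ [CLY].

The function $m_\alpha(t)=\sup_x\int p_t(x,y)e^{\alpha d(x,y)}dy$ is submultiplicative in $t$. Volumes grow at most exponentially and $\int p_t\,dy\le1$. Hence $m_\alpha$ is bounded on $(0,1]$, and $m_\alpha(1)\le1+c\alpha$ for $0\le\alpha\le1$. So there is $\alpha_0>0$ with $m_{\alpha_0}(t)\le ce^{r_0t/2}$.

For $t\ge1$, write $p_t=p_{1/4}*p_{t-1/2}*p_{1/4}$ and apply the Gaussian bound to the outer factors. This gives
$$\sum_ge^{\alpha_0|g|}\sup_{x,y\in\mathcal F}p_t(x,gy)\le c\,m_{\alpha_0}(t-\tfrac12).$$
By domination, $\sum_ge^{\alpha_0|g|}\|(e^{-tD^2})_g\|\le ce^{-r_0t/2}$. Proposition 2.2 shows that $\|De^{-tD^2}\|_{(\alpha_0)}$ is bounded for $1\le t\le2$. Multiplying, we obtain
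$$\|De^{-tD^2}\|_{(\alpha_0)}\le c\,e^{-r_0t/2}\qquad(t\ge1).\tag{2.1}$$
This proves the theorem. $\square$

**Proof of Theorem D.** By Proposition 2.2 with $Z=G$, or by (2.1), the norm $\|\cdot\|_{(\alpha)}$ of $\dot u_su_s^{-1}=2\sqrt\pi i\,De^{-s^2D^2}$ is integrable on $[1,\infty)$. Since $D$ is invertible, $u_s^{\pm1}=\exp(\mp\int_s^\infty\dot u_vu_v^{-1}dv)$. Hence $\|u_s^{\pm1}-1\|_{(\alpha)}$ is bounded for $s\ge1$. The integrand of $\eta_\varphi$ is at most a constant times the product of the norms of its $2n+1$ factors. $\square$

## 3. The group

Let $k$ be a large power of $4$. Let $U$ be the $k\times k$ tensor power of the $4\times4$ matrix with diagonal entries $-\frac12$ and all other entries $\frac12$. Then $U$ is symmetric and orthogonal, its entries are $\pm k^{-1/2}$, and its row sums are $1$. So each row has $(k+\sqrt k)/2$ positive entries.

Let $H$ be the free group on $x_1,\dots,x_k$. Let $S\subset H$ consist of $1$ and all positive words $x_{j_1}\cdots x_{j_n}$ with $U_{j_ij_{i+1}}>0$ for $1\le i<n$. We extend indicator functions linearly to group algebras, so $\operatorname{tr}_C=1_C$.

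**Proposition 3.1.** There are a finitely presented group $G\supset H$, an element $q\in G$ with conjugacy class $C$, and a unital Banach algebra completion $\mathcal B$ of $\mathbb CG$, such that:

(a) some homomorphism $G\to\mathbb Z$ kills $H$ and sends $q$ to $1$, and $C\cap Hq=Sq$;

(b) $\operatorname{tr}_C$ extends continuously to $\mathcal B$;

(c) the spectrum in $M_k(\mathcal B)$ of any unitary $W\in M_k(\mathbb CH)$ accumulates only on the unit circle.

### 3.1. A norm on $\mathbb CH$

We perturb the regular representation by finite-rank operators, in the spirit of [PySz].

**Lemma 3.2.** There is a Banach algebra completion $\mathcal A$ of $\mathbb CH$ whose norm dominates the reduced $C^*$-norm, such that (c) holds with $\mathcal A$ in place of $\mathcal B$, and
$$|1_S(ah)|\le c\|a\|_{\mathcal A}\qquad\text{for all }a\in\mathbb CH,\ h\in H.\tag{3.1}$$

*Proof.* On $\mathbb C^{k+1}$, with basis $e_0,\dots,e_k$, put $T_je_i=e_j$ if $i=0$ or $U_{ji}>0$, and $T_je_i=0$ otherwise. For a positive word $w$, let $T_w$ be the corresponding product. Then $T_we_0$ is a basis vector if $w\in S$, and is zero otherwise.

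Let $\mathcal V$ be the Hilbert space of functions $v:H\to\mathbb C^{k+1}$ with squared norm $\sum(1+\ell(h))^{-2}|v(h)|^2$. Let $\rho_0$ be left translation, and $\Pi$ the projection onto functions supported at $1$. Put
$$\rho(x_j)=\rho_0(x_j)+T_j\Pi=\rho_0(x_j)(1+N_j),\qquad N_j=\rho_0(x_j)^{-1}T_j\Pi .$$
Since $N_j^2=0$, this defines a representation of $H$. The operator $\rho(x_j^{-1})$ agrees with $\rho_0(x_j^{-1})$ on functions vanishing at $x_j$. Induction on the length of a reduced word $w$ now gives
$$\rho(w)(e_0\delta_1)=\sum(T_{w_2}e_0)\,\delta_{w_1},$$
where the sum is over the splittings $w=w_1w_2$ with suffix $w_2\in S$. So the orbit of $e_0\delta_1$ is bounded in $\mathcal V$. Also, $1_S(w)$ is the sum of the coordinates of $\rho(w)(e_0\delta_1)$ at the point $1$. Hence $|1_S(ah)|\le c\|\rho(a)\|$.

Let $\mathcal A$ be the closure of $\mathbb CH$ in the direct sum of $\rho$ and the regular representation. The ratio of the weights at neighbouring points tends to $1$ at infinity. So, after identifying $\mathcal V$ with $\ell^2(H)^{k+1}$, $\rho$ is a compact perturbation of a unitary representation.

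The image of $W$ is therefore invertible and is a compact perturbation of a unitary. By the analytic Fredholm theorem, its operator spectrum is discrete in $\{|z|<1\}$ and in $\{|z|>1\}$. Its resolvent lies in $M_k(\mathcal A)$ near $0$ and near $\infty$. By analytic continuation, it does so wherever it exists in these two regions. $\square$

### 3.2. Construction of $G$

We use the normal form and conjugacy theorems for amalgams and HNN extensions [LS, Chapter IV]. We also use Higman's theorem that a finitely generated, recursively presented group embeds in a finitely presented group [H].

Let $H',H''$ be copies of $H$, with $h',h''$ the copies of $h$. Put $\Sigma=\{(s')^{-1}:s\in S\}$.

**Lemma 3.3.** Some finitely presented group $Q$ contains $H'$ and free subgroups $A,B$ of rank two with $AB\cap H'=\Sigma$.

*Proof.* In free groups $A,B$ of rank two, choose computable free families $(a_s)$ and $(b_s)$ indexed by $s\in\Sigma\setminus\{1\}$. The elements $a_s^{-1}s$ freely generate a subgroup of $A*H'$. Amalgamate $A*H'$ with $B$ by setting $a_s^{-1}s=b_s$. Then $\Sigma\subset AB$.

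Conversely, if $h'=ab$, then $a^{-1}h'$ lies in the amalgamated subgroup. A reduced word of length $n\ge1$ in the $a_s^{-1}s$ has at least $n+1$ syllables in $A*H'$. So $a^{-1}h'$ equals $1$ or some $a_s^{-1}s$, and $h'\in\Sigma$. Finally, embed the amalgam in a finitely presented group. $\square$

Define groups $K_i$ and embeddings $\iota_i^\pm:E_i\to K_i$ by
$$\begin{aligned}K_1&=H\times H'\times H'',&E_1&=H,&\iota_1^+(h)&=hh'h'',&\iota_1^-(h)&=h'',\\ K_2&=Q\times A\times B,&E_2&=A\times B,&\iota_2^+(a,b)&=(b,a,b),&\iota_2^-(a,b)&=(a,a,b).\end{aligned}$$
Put $G_i=\langle K_i,q\mid q\,\iota_i^-(e)\,q^{-1}=\iota_i^+(e),\ e\in E_i\rangle$. All four images meet $H'$ trivially. So in both groups, $H'$ and $q$ generate $L=H'*\langle q\rangle$. Set
$$G=G_1*_LG_2 .$$
This group is finitely presented. We need three facts about it.

**(F1)** *$G_2$ injects into $G/\langle\!\langle H\rangle\!\rangle$.* This quotient is $\overline G_1*_LG_2$, where $\overline G_1$ is the corresponding HNN extension of $H'\times H''$. Its associated subgroups still meet $H'$ trivially, so $L$ embeds in it.

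**(F2)** *If a word in $K_1\cup K_2\cup\{q^{\pm1}\}$ represents an element of $L$, the reduced form of that element has no more letters $q^{\pm1}$ than the word.* Indeed, by the normal form theorem, $\iota_1^\pm*\iota_2^\pm$ embed $E_1*E_2$ in $K_1*_{H'}K_2$, with images meeting $H'$ trivially. The group $G$ is the resulting HNN extension, and reduced words of $L$ remain reduced in it.

**(F3)** *Killing $H$, $H'$ and $q$ defines $\pi:G_1\to H''$ with $\pi\iota_1^\pm(h)=h''$.* This follows from the presentation.

**Lemma 3.4.** $C\cap K_1q=S_0q$, where $S_0=\{wv':w,v\in H,\ wv^{-1}\in S\}$.

*Proof.* By Collins' conjugacy lemma, for $y,z\in K_i$ the elements $yq$ and $zq$ are conjugate in $G_i$ exactly when $z=\iota_i^-(e)^{-1}y\,\iota_i^+(e)$ for some $e$. Let $C_L,C_1,C_2$ be the sets of conjugates of elements of $\Sigma q$ in $L,G_1,G_2$. The criterion shows that $C_2$ is the class of $q$ in $G_2$, that $C_1\cap K_1q=S_0q$, and that $C_i\cap H'q=\Sigma q$ for both $i$.

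Cyclically reduced words of $L$ remain cyclically reduced in $G_i$. So every element of $C_i\cap L$ is conjugate in $L$ to an element of $H'q$. Hence $C_i\cap L=C_L$.

Clearly $C_1\subset C$. Conversely, let $g=uqu^{-1}\in G_1$. Then $g$ fixes the geodesic from $uG_1$ to $G_1$ in the Bass–Serre tree of the amalgam. Applying $C_i\cap L=C_L$ at successive edges gives $g\in C_1$. Thus $C\cap G_1=C_1$. $\square$

Together with the exponent sum of $q$, this proves (a).

### 3.3. Continuity of the trace

Put $X_1=H'\cup\{(x_j'')^{\pm1}\}\cup\{q^{\pm1}\}$ and $X=X_1\cup K_2$. An *$X$-monomial of length $n$* is a formal product $Y=y_1\cdots y_n$ in which each letter is either an element of $X$ or an element $a\in\mathbb CH$ with $\|a\|_{\mathcal A}\le1$. Define $X_1$-monomials in the same way.

**Lemma 3.5.** There is $R\ge1$ such that $|\operatorname{tr}_CY|\le R^n$ for all $X$-monomials $Y$ of length $n$.

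*Proof.* Expanding the letters from $\mathbb CH$ writes $Y$ as a linear combination of words $g=g_1\cdots g_n$. All these words have the same image in $G/\langle\!\langle H\rangle\!\rangle$. Write $p_j=g_1\cdots g_j$ for the prefixes, with $p_0=1$.

For a subgroup $\Gamma$, let $\mathbb E_\Gamma Y$ be the sum of the terms with $g\in\Gamma$. Let $\mathbb E^\circ_\Gamma Y$ be the sum of those that also satisfy $p_j\notin\Gamma$ for $0<j<n$. Both have $\ell^2$-norm at most $1$, because they arise from $\delta_1$ by successive right multiplications by contractions and restrictions to subsets of $G$. Moreover,
$$\mathbb E_\Gamma Y=\sum\mathbb E^\circ_\Gamma Y_1\cdots\mathbb E^\circ_\Gamma Y_r,\tag{3.2}$$
where the sum is over the $2^{n-1}$ ways of cutting $Y$ into consecutive blocks. For a single letter $y$ and $\Gamma=K_1$ or $G_1$, the element $\mathbb E^\circ_\Gamma y$ is $y$ or $0$.

*Step 1: $|1_{S_0}(Y)|\le c^n$ for $X_1$-monomials.* Use (3.2) with $\Gamma=K_1$, and consider a block $Y_i$ of length $l\ge2$. A word contributing to $\mathbb E^\circ_{K_1}Y_i$ traces a path in the Bass–Serre tree of $G_1$ that leaves the base vertex and returns only at its last step. It leaves and returns through the same edge. So it lies in $\iota_1^+(H)$ or $\iota_1^-(H)$, according as the block begins with $q$ or $q^{-1}$.

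All words of the block have the same image under $\pi$. By (F3), $\mathbb E^\circ_{K_1}Y_i$ is therefore a scalar of modulus at most $1$ times a single element $\iota_1^\pm(h)$ with $\ell(h)\le l$. Each term of (3.2) thus has the form $a\,v'f''$, with $a\in\mathbb CH$ and $\|a\|_{\mathcal A}\le c^n$. The value of $1_{S_0}$ on it is $0$ or $1_S(av^{-1})$. Now apply (3.1).

*Step 2: $|\operatorname{tr}_CY|\le c^n$ for $X_1$-monomials.* For a word $g$ in $K_1\cup\{q^{\pm1}\}$ we claim that
$$1_C(g)=\sum_{j:\,g_j=q}1_{S_0q}(p_j^{-1}gp_j)-\sum_{j:\,g_j=q^{-1}}1_{S_0q}(p_{j-1}^{-1}gp_{j-1}).\tag{3.3}$$
If $g\notin C$, all terms vanish. If $g\in C\cap G_1=C_1$, then $g$ translates an axis in the tree of $G_1$ by one positively oriented edge. The edge from $pq^{-1}K_1$ to $pK_1$ lies on the axis exactly when $p^{-1}gp\in K_1q$, that is, when $p^{-1}gp\in S_0q$. So the right side is the signed number of crossings of axis edges by a path from $K_1$ to $gK_1$. This number is $1$.

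The conjugates in (3.3) are cyclic shifts of the word. Extend (3.3) linearly and apply Step 1 to each shift followed by $q^{-1}$.

*Step 3: restriction to $G_1$, $G_2$ and $L$.* Let $Y$ be an $X$-monomial. By (F1), each of $\mathbb E_{G_2}Y$ and $\mathbb E_LY$ is a scalar of modulus at most $1$ times a single group element.

For $\Gamma=G_1$, consider a word contributing to $\mathbb E^\circ_{G_1}$ of a block of length $l\ge2$. In the tree of $G_1*_LG_2$, the edges $p_1L,\dots,p_{l-1}L$ form a connected set that contains the vertex $G_2$ and avoids the vertex $G_1$. The edge $p_lL$ joins this set to $G_1$, so it equals $L$. Thus the word represents an element of $L$.

By (F1), this element is the same for all contributing words. By (F2), it is a product of at most $2l+1$ elements of $X_1$. Also $K_2\cap G_1=H'$. So (3.2) expresses $\mathbb E_{G_1}Y$ as a combination of $X_1$-monomials of length at most $3n$, with coefficients of total modulus at most $2^n$.

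*Step 4: an Euler characteristic.* We count fixed vertices minus fixed edges, as in [JV]. The edges $p_0L,\dots,p_nL$ form a finite subtree containing a vertex and its translate by $g$. If $g\in C$, then $g$ fixes a vertex. Its fixed set therefore meets this subtree in a nonempty tree, which has Euler characteristic $1$.

Count each fixed simplex $p\Gamma$, for $\Gamma\in\{G_1,G_2,L\}$, by the identity $1=\sum_J(-1)^{|J|-1}$, where $J$ runs over the nonempty subsets of $\{j:p_j\Gamma=p\Gamma\}$.

A nonempty $J\subset\{0,\dots,n\}$ cuts the cyclic word into $|J|$ consecutive blocks, one of which may be empty. The simplices $p_j\Gamma$, $j\in J$, coincide and are fixed by $g$ exactly when all these blocks lie in $\Gamma$. By linearity,
$$\operatorname{tr}_CY=\sum_{\Gamma}\pm\sum_{J\ne\emptyset}(-1)^{|J|-1}\operatorname{tr}_C\big(\mathbb E_\Gamma Y_{J,1}\cdots\mathbb E_\Gamma Y_{J,|J|}\big),$$
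where the minus sign belongs to $\Gamma=L$. By Steps 2 and 3, this has modulus at most $2^{n+1}(2+2^nc^{3n})$. $\square$

**Proof of Proposition 3.1.** For $y\in\mathbb CG$, let $\|y\|_{\mathcal B}$ be the infimum of $\sum|z_i|R^{n_i}$ over all expressions $y=\sum z_iY_i$, where $z_i\in\mathbb C$ and $Y_i$ is an $X$-monomial of length $n_i\ge0$. This seminorm is submultiplicative. It dominates the reduced $C^*$-norm, so it is a norm. Lemma 3.5 gives (b). Since $\|a\|_{\mathcal B}\le R\|a\|_{\mathcal A}$ on $\mathbb CH$, there is a continuous unital homomorphism $\mathcal A\to\mathcal B$, which gives (c). $\square$

## 4. A stable form of divergence

Let $\mathcal E$ be the unitization of the projective tensor product of $\mathcal B$ with the trace class operators on a separable Hilbert space $\mathcal H$. The functional $\operatorname{tr}_C\otimes\operatorname{Tr}$ is continuous, and we again call it $\operatorname{tr}_C$.

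Call an equivariant operator $T$ on $\ell^2(G;\mathcal H)$ *rapid* if $\sum e^{\alpha\ell(g)}\|T_g\|_1<\infty$ for every $\alpha$. Since $\|g\|_{\mathcal B}\le e^{c\ell(g)}$, the algebra of rapid operators maps continuously to $\mathcal E$.

For a self-adjoint equivariant operator $D$, put
$$a=e^{-D^2},\qquad b=\int_1^2De^{-tD^2}dt .$$

**Definition.** $D$ is *resonant* if $a$ and $b$ are rapid and there is $r>1$ such that:

1. the spectrum of $a$ in $\mathcal E$ misses the circle $|z|=r$ and some radial ray from this circle to infinity;
2. $\limsup_n|\operatorname{tr}_C(ba^n)|^{1/n}>r$.

For a resonant differential operator, the integral $I(T)=\int_0^T\operatorname{tr}_C(De^{-tD^2})\,t^{-1/2}dt$ grows as stated in Theorem B. Indeed, integration by parts gives
$$|\operatorname{tr}_C(ba^n)|=\Big|\int_{n+1}^{n+2}\sqrt t\,I'(t)\,dt\Big|\le c\sqrt{n+2}\sup_{[n+1,n+2]}|I| .\tag{4.1}$$

**Lemma 4.1.** Conditions 1 and 2 together define an open set of pairs $(a,b)\in\mathcal E^2$.

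*Proof.* Condition 1 is open by upper semicontinuity of the spectrum. Assume it holds, and put $f(z)=\operatorname{tr}_C(b(z-a)^{-1})$. For large $r'$ and $n\ge0$, set
$$I_n=\frac1{2\pi i}\Big(\oint_{|z|=r'}-\oint_{|z|=r}\Big)z^nf(z)\,dz=\operatorname{tr}_C(ba^n)+O(r^n).$$
If all $I_n$ vanish, condition 2 fails.

Conversely, if condition 2 fails, the Laurent series of $f$ at infinity converges on $|z|>r$. By continuation along the ray, its sum equals $f$ on a thin annulus outside the circle, so all $I_n$ vanish. Thus condition 2 says that some $I_n$ is nonzero, and each $I_n$ is continuous in $(a,b)$. $\square$

Let $\mathcal N_D(x)=\operatorname{Tr}\big(1_{[-x,x]}(D)_1\big)$ be the von Neumann dimension of the spectral subspace for $[-x,x]$.

**Lemma 4.2.** Let $D$ and $D_\varepsilon$ be self-adjoint equivariant operators on $\ell^2(G;\mathcal H)$ and $\ell^2(G;\mathcal H_\varepsilon)$. Let $J=J_\varepsilon$ be induced by isometries $\mathcal H\to\mathcal H_\varepsilon$. Assume the following, with constants independent of $\varepsilon$:

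(i) $(e^{isD})_g$ and $(e^{isD_\varepsilon})_g$ vanish for $\ell(g)>c(1+|s|)$;

(ii) $\mathcal N_D(x)\le c(1+x)^p$ and $\mathcal N_{D_\varepsilon}(x)\le c(\varepsilon^{-1}+x)^p$;

(iii) $\|(1-JJ^*)u\|\le c\varepsilon\|(D_\varepsilon+i)u\|$;

(iv) $J$ maps $\operatorname{dom}D$ into $\operatorname{dom}D_\varepsilon$, and $\Delta=(D_\varepsilon J-JD)(D+i)^{-1}$ satisfies $\|\Delta\|\le c$ and $\|J^*\Delta\|\le c\varepsilon$.

If $D$ is resonant and its spectrum misses $[-\sigma,\sigma]$, then the same holds for $D_\varepsilon$ for all small $\varepsilon$.

*Proof.* We have $(D_\varepsilon+i)^{-1}J-J(D+i)^{-1}=-(D_\varepsilon+i)^{-1}\Delta$. Taking adjoints in (iii) gives $\|(D_\varepsilon+i)^{-1}(1-JJ^*)\|\le c\varepsilon$. With (iv), this yields
$$\|(D_\varepsilon+i)^{-1}-J(D+i)^{-1}J^*\|\le c_1\varepsilon .\tag{4.2}$$
Hence $\|\phi(D_\varepsilon)-J\phi(D)J^*\|\to0$ for all $\phi\in C_0(\mathbb R)$. This proves the claim about the spectrum.

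Put $\mu=(1+x^2)^{-1/2}$. If $\mu>2c_1\varepsilon$, then (4.2) shows that $1_{[-2/\mu,2/\mu]}(D)J^*$ is injective on the range of $1_{[-x,x]}(D_\varepsilon)$. So $\mathcal N_{D_\varepsilon}(x)\le\mathcal N_D(2/\mu)$. Otherwise $\varepsilon^{-1}\le c(1+x)$. In both cases (ii) gives $\mathcal N_{D_\varepsilon}(x)\le c(1+x)^p$, uniformly in $\varepsilon$.

Let $\phi$ be either $\phi_1(x)=e^{-x^2/2}$ or $\phi_2(x)=\int_1^2xe^{-(t-1/2)x^2}dt$. The uniform counting bound, and Fourier inversion with (i), give
$$\|\phi(D_\varepsilon)_g\|_1\le\operatorname{Tr}\big(|\phi|(D_\varepsilon)_1\big)\le c,\qquad\|\phi(D_\varepsilon)_g\|\le ce^{-\ell(g)^2/c}.$$
The same bounds hold for $D$. Since $\|T\|_2^2\le\|T\|_1\|T\|$, dominated convergence gives, for every $\alpha$,
$$\sum_ge^{\alpha\ell(g)}\|\phi(D_\varepsilon)_g-J\phi(D)_gJ^*\|_2\to0 .$$

Embed each $\mathcal H_\varepsilon$ in $\mathcal H\oplus\ell^2$ so that $J$ becomes the standard inclusion. Extending operators by zero changes neither traces nor nonzero spectra. Since $a=\phi_1(D)^2$ and $b=\phi_1(D)\phi_2(D)$, the pairs $(a,b)$ for $D_\varepsilon$ are rapid and converge in $\mathcal E^2$ to the pair for $D$. Apply Lemma 4.1. $\square$

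## 5. A resonant operator on a graph

Put
$$\kappa_0=\log\frac{\sqrt k+1}2,\qquad m=\sqrt{\kappa_0^2-1},$$
and fix an integer $N>(\log R)/m$. Set $x_0=q$, $l_0=N$ and $l_1=\dots=l_k=1$.

For a small angle $\omega$, define a matrix $V$ indexed by $0,\dots,k$ by
$$V_{00}=\cos\omega,\qquad V_{0j}=-V_{j0}=\frac{\sin\omega}{\sqrt k},\qquad V_{ij}=U_{ij}-\frac{1-\cos\omega}k\quad(i,j\ge1).$$
It is orthogonal: it rotates the plane spanned by $e_0$ and $e_1+\dots+e_k$, and equals $U$ on the orthogonal complement.

Let $P=-i\partial_s$ on $\bigoplus_jL^2([0,l_j];\ell^2G)$, with the self-adjoint boundary condition
$$f_j(l_j)=x_j\sum_iV_{ji}f_i(0).\tag{5.1}$$
For small $\lambda\ge0$, put
$$D_0=d(P),\qquad d(\xi)=\begin{pmatrix}\xi+\lambda&m\\m&-\xi+\lambda\end{pmatrix}.$$
The eigenvalues of $d(\xi)$ are $\mu_\pm(\xi)=\lambda\pm\sqrt{m^2+\xi^2}$. Hence $|D_0|\ge m-\lambda$.

**Proposition 5.1.** $D_0$ is resonant for all sufficiently small $\omega,\lambda>0$.

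*Proof.* Cut $[0,N]$ into unit intervals. Then (5.1) becomes $f(1)=Wf(0)$ for a unitary $W\in M_{k+N}(\mathbb CG)$. For a Schwartz function $\phi$, the operator $\phi(P)$ has kernel
$$\sum_{n\in\mathbb Z}\check\phi(s-s'-n)W^n,\qquad\check\phi(s)=\frac1{2\pi}\int\phi(\xi)e^{is\xi}d\xi .\tag{5.2}$$
The function $e^{-td(\xi)^2}$ is entire, with Gaussian decay in every horizontal strip. So $a$ and $b$ are rapid and depend continuously on $(\omega,\lambda)$ in $\mathcal E$.

*Condition 1.* First let $\omega=\lambda=0$. Then $W=W_H\oplus W_q$, where $W_H\in M_k(\mathbb CH)$ is unitary and $W_q^N=q\cdot\mathrm{Id}$. We have $\|q^{\pm1}\|_{\mathcal B}\le R$. By Proposition 3.1(c) and the choice of $N$, the spectrum of $W$ over $\mathcal B$ contains only finitely many $\zeta$ with $|\log|\zeta||\ge m$.

By (5.2), $a=\sum W^n\otimes A_n$, where $A(\zeta)=\sum\zeta^nA_n$ is a holomorphic trace-class-valued function on $\mathbb C\setminus\{0\}$. The operator $A(e^{i\xi})$ is diagonal in the Riesz basis $e^{i(\xi+2\pi j)s}$, with eigenvalues $e^{-m^2-(\xi+2\pi j)^2}$. If $z\ne0$ is not an eigenvalue of $A(\zeta)$ for any $\zeta\in\operatorname{spec}W$, then
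$$\frac1{2\pi i}\oint(\zeta-W)^{-1}\otimes(z-A(\zeta))^{-1}d\zeta,$$
taken closely around $\operatorname{spec}W$, inverts $z-a$ in $\mathcal E$.

The inequality $|e^{-m^2-\xi^2}|\ge1$ forces $|\operatorname{Im}\xi|\ge\max(m,|\operatorname{Re}\xi|)$. So $a$ has only finitely many spectral points with $|z|\ge1$. Choose a circle of radius $r\in(1,2)$ and a ray avoiding them. They still avoid the spectrum for small $\omega,\lambda$.

*Condition 2.* Expand $\operatorname{tr}_C(W^n)$ as a sum over closed walks. By Proposition 3.1(a), a walk contributes exactly when its label is a cyclic shift of $wq$ with $w\in S$. So the trace vanishes for $n<N$.

For each $i\geq1$, the sum of $V_{ij}$ over those $j\ge1$ with $U_{ij}>0$ equals
$$e^\kappa:=\frac{k+\sqrt k}2\Big(\frac1{\sqrt k}-\frac{1-\cos\omega}k\Big).$$
Each contributing cycle has $n$ distinct starting points. Therefore
$$\operatorname{tr}_C(W^n)=-n\sin^2\!\omega\;e^{\kappa(n-N-1)}\qquad(n>N).\tag{5.3}$$
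Put $\nu=\sqrt{\kappa^2-m^2}$. Then $\nu\to1$ as $\omega\to0$.

Let $\Theta_t=\sum_\pm\mu_\pm e^{-t\mu_\pm^2}$, an entire function of $\xi$. By (5.2),
$$\operatorname{tr}_C(D_0e^{-tD_0^2})=\sum_n\check\Theta_t(-n)\operatorname{tr}_C(W^n).$$
For $t\ge1$, using (5.3) for all $n\in\mathbb Z$ changes this sum by $O(1)$, since $\check\Theta_t$ is uniformly bounded and $\kappa>0$. Now differentiate the Poisson formula $\sum_n\check\Theta_t(-n)e^{in\xi}=\sum_j\Theta_t(\xi+2\pi j)$ at $\xi=-i\kappa$. This gives
$$\operatorname{tr}_C(D_0e^{-tD_0^2})=c_\omega\sum_{j\in\mathbb Z}\Theta_t'(2\pi j-i\kappa)+O(1),\qquad c_\omega\ne0,$$
where $\Theta_t'=\sum_\pm\mu_\pm'(1-2t\mu_\pm^2)e^{-t\mu_\pm^2}$.

At $\xi=2\pi j-i\kappa$ we have $\operatorname{Re}(m^2+\xi^2)=4\pi^2j^2-\nu^2$. For $j\ne0$ and small $\omega,\lambda$, this gives $\operatorname{Re}\mu_\pm^2\ge j^2$. These terms contribute $O(1)$ in total.

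For $j=0$ we have $\mu_\pm=\lambda\pm i\nu$ and $\mu_\pm'\ne0$. Integrating over $n+1\le t\le n+2$ gives
$$\operatorname{tr}_C(ba^n)=\sum_\pm(c_\pm n+c_\pm')z_\pm^n+O(1),\qquad z_\pm=e^{-(\lambda\pm i\nu)^2}.$$
Here $c_\pm=-2c_\omega\mu_\pm'(z_\pm-z_\pm^2)\ne0$. Also $z_+\ne z_-$, because $0<4\lambda\nu<2\pi$. Hence
$$\limsup_n|\operatorname{tr}_C(ba^n)|^{1/n}=e^{\nu^2-\lambda^2}>2>r.\qquad\square$$

The operator $D_0$ satisfies its part of (i) in Lemma 4.2, because $e^{isd(\xi)}$ has exponential type $|s|$. It satisfies its part of (ii), because $\mathcal N_P(x)=(k+N)x/\pi$ by (5.2).

## 6. Proof of Theorem B

As $k\to\infty$, the ratio $m/\log(2k+2)$ tends to $\frac12$. So we can fix $k$, a number $0<\vartheta<1$, and $\sigma$ with
$$\frac{\theta\log(2k+2)}{\vartheta}<\sigma<m .\tag{6.1}$$
Take $G$ and $C$ from Section 3. Fix $\omega,\lambda>0$ so that $D_0$ is resonant and its spectrum misses $[-\sigma,\sigma]$.

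### 6.1. The metric

In $\mathbb R^5$, take $k+1$ half-planes bounded by one line. In them choose smooth, nearly round, convex closed curves $Y_j$ of lengths $l_j$ that meet the line exactly in one short common segment. Parametrize them by arc length $s\in[0,l_j]$, so that the parametrizations agree on the segment and $s=\frac12$ at its midpoint $o$.

Let $\Omega$ be the union of a small ball containing the segment and thin disjoint tubes around the remaining arcs. It is an open handlebody, and $\pi_1\Omega$ is free on the $Y_j$. Take the segment, ball and tubes so small that traversing any handle requires length at least $\vartheta$.

Let $M$ be a closed connected spin 5-manifold with $\pi_1M=G$, for instance the boundary of a regular neighbourhood of a presentation complex in $\mathbb R^6$. Embed $\overline\Omega$ in $M$ so that $Y_j$ represents $x_j$. Extend the flat metric to a metric $\mathbf g_0$ on $M$.

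Fix a compact neighbourhood $\Omega'\subset\Omega$ of $\bigcup Y_j$. Multiply lengths by a smooth function that is at least $1$, equals $1$ near $\bigcup Y_j$, and equals a large constant $K$ outside $\Omega'$. We claim that for large $K$,
$$\delta_G\le\vartheta^{-1}\log(2k+2).\tag{6.2}$$

To see this, cut a shortest loop representing $g$ into its excursions outside $\Omega'$ that leave $\Omega$, and the remaining pieces, which lie in $\Omega$. Close each piece with paths of bounded $\mathbf g_0$-length in $\Omega$. This gives $g=w_0g_1w_1\cdots g_nw_n$, with $w_i\in\pi_1\Omega$ and $g_i\in G$. Each excursion has $\mathbf g_0$-length bounded below, so
$$|g|\ge\sum_i\big(\vartheta\ell(w_i)-c\big)+\frac Kc\sum_i\big(1+\ell(g_i)\big).$$
Here $\ell(w_i)$ is the free word length, and $c$ does not depend on $K$.

For $s=\vartheta^{-1}\log(2k+2)$, the sum $Z_1=\sum_{w\in\pi_1\Omega}e^{-s(\vartheta\ell(w)-c)}$ is finite. The sum $Z_2=\sum_{g\in G}e^{-sK(1+\ell(g))/c}$ tends to $0$ as $K\to\infty$. So for large $K$ we have $\sum_ge^{-s|g|}\le\sum_nZ_1^{n+1}Z_2^n<\infty$. This proves (6.2), and we fix such a metric.

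### 6.2. A Dirac operator with potential

We use a Witten deformation [W]. Take thin tubes $\mathcal T_j$ around the $Y_j$ inside the flat region, with coordinates $(s,y)$, $y\in\mathbb R^4$. Define the coordinates by parallel normal frames that agree on the common segment. These frames close up because the curves are planar.

The metric is $h^2ds^2+dy^2$ with $h=1+O(|y|)$. After multiplying sections by $h^{1/2}$, the Dirac operator becomes
$$\operatorname{cl}(e_0)\,h^{-1/2}\partial_sh^{-1/2}+\sum_{a=1}^4\operatorname{cl}(e_a)\,\partial_{y_a}.$$
We choose the spin frames to agree on the common segment. They close up around $Y_j$ with a sign $\pm1$.

Let $\hat c_1,\dots,\hat c_4$ be anticommuting odd Hermitian involutions on $\mathbb C^2\oplus\mathbb C^2$. Use $\sum y_a\hat c_a/|y|$ as a clutching map on the punctured tube. This gives a graded Hermitian bundle $F_j$ on $M$, trivialized on $\mathcal T_j$, and an odd Hermitian endomorphism $\Phi_j$. After shrinking the tube, $\Phi_j=\sum y_a\hat c_a$ on $\mathcal T_j$, and $\Phi_j$ is invertible off $Y_j$. Give $F_j$ an even unitary connection that is trivial on $\mathcal T_j$.

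Let $F=\bigoplus F_j$, with grading $\gamma_F$ and twisted Dirac operator $D^F$, and let $\Phi=\bigoplus\Phi_j$. On $\widetilde M$, put $P_T=\gamma_FD^F+T\Phi$. On $F_j$ over $\mathcal T_j$,
$$P_T=\Gamma_0\mathsf Q+B_T,\qquad\mathsf Q=-ih^{-1/2}\partial_sh^{-1/2},\qquad B_T=\sum_a(-i\Gamma_a\partial_{y_a}+Ty_a\hat c_a).$$
Here the $\Gamma_a=i\gamma_F\operatorname{cl}(e_a)$ and the $\hat c_a$ are nine anticommuting Hermitian involutions on $\mathbb C^{16}$.

On $\mathbb R^4$ we have
$$B_T^2=-\sum_a\partial_{y_a}^2+T^2|y|^2+T\sum_a(-i\Gamma_a\hat c_a).$$
The four involutions $-i\Gamma_a\hat c_a$ commute and have one-dimensional joint eigenspaces. So the kernel of $B_T$ is spanned by $e^{-T|y|^2/2}v$ for a fixed unit vector $v$, and $B_T^2\ge2T$ on its complement. Also $\Gamma_0v=\pm v$. Changing the signs of both $\gamma_F$ and $\Phi$ if necessary, we may assume $\Gamma_0v=v$.

Let $\chi(y)$ be a cutoff supported in the tube and equal to $1$ near $0$. Let $\psi_T$ be the $L^2$-normalization of $\chi e^{-T|y|^2/2}$. Choose the fundamental domain to contain a connected lift of $\Omega$ cut along the discs $s=0$. Define an isometry by
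$$Jf=\bigoplus_jf_j(s)\,\psi_T(y)\,v .$$
We check the estimates in Lemma 4.2 with $\varepsilon=T^{-1/2}$.

*Estimate (iii).* Work in one summand $F_j$, and write $u=\chi u+(1-\chi)u$. The commutator $[P_T,\chi]$ is bounded independently of $T$. On sections supported in $\operatorname{supp}(1-\chi)$,
$$P_T^2=(D^F)^2+T^2\Phi^2+O(T)\ge T^2/c .$$
So $\|(1-\chi)u\|\le cT^{-1}\|(P_T+i)u\|$.

In the tube, $P_T^2=\mathsf Q^2+B_T^2+\Gamma_0[\mathsf Q,B_T]$. The commutator has the form $b_1\mathsf Q+b_0$, with bounded coefficients independent of $T$. Absorbing it in $\mathsf Q^2$ gives $\|B_T\chi u\|\le c\|(P_T+i)u\|$. The spectral gap of $B_T$, and the exponentially small effect of cutting off the Gaussian, now give (iii).

*Estimate (iv).* Let $f$ lie in the Sobolev space $H^1$ and satisfy $f_j(l_j)=\pm x_jf_j(0)$, with the signs from the spin structure. The operator $\mathsf Q+i\partial_s$ has coefficients $O(|y|)$. Moreover $\||y|\psi_T\|=O(T^{-1/2})$, and $B_T(\psi_Tv)$ is exponentially small. Hence
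$$\|P_TJf-J(-i\partial_sf)\|\le cT^{-1/2}\|f\|_{H^1}.$$

*Coupling the loops.* Let $\chi_1(y)$ be a cutoff in the tube equal to $1$ on $\operatorname{supp}\chi$. Add $i\chi_1(y)(\mathsf A(s)\pm\lambda)\,ds$ to the connection of $F$. The scalar $\pm\lambda$ acts on each $F_j$ in its own tube. The Hermitian $(k+1)\times(k+1)$ matrix $\mathsf A(s)$ mixes the summands. It is supported inside the common segment, where all coordinates and trivializations agree.

This adds the bounded operator $h^{-1}\chi_1\Gamma_0(\mathsf A\pm\lambda)$ to $P_T$. Call the results $P_T^\pm$. Both estimates persist, now with limit operators $-i\partial_s+\mathsf A\pm\lambda$.

Remove $\mathsf A$ by a gauge transformation $\mathcal U(s)\in U(k+1)$ that equals $1$ after the segment. The boundary condition becomes $f_j(l_j)=\pm x_j(\mathcal U(0)f(0))_j$. Since $U(k+1)$ is connected, we can choose $\mathsf A$ so that this is (5.1). After absorbing $\mathcal U$ into $J$, the limit operators are $P\pm\lambda$.

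It follows that
$$D_T=\begin{pmatrix}P_T^+&m\\m&-P_T^-\end{pmatrix}$$
satisfies (iii) and (iv) with limit $D_0$. Condition (i) holds because $D_T$ has propagation speed $1$ on a fixed manifold. Condition (ii) follows from Lemma 2.1 and min–max, since $D_T$ differs from a fixed elliptic operator by a term of norm $O(T)$.

By Lemma 4.2, we can fix $T$ so that $D_T$ is resonant and its spectrum misses $[-\sigma,\sigma]$. It has the form
$$D_T=\gamma_ED^E+\Psi,$$
where $E=F\oplus F$ has grading $\gamma_E=\gamma_F\oplus(-\gamma_F)$, the connection is even, and $\Psi$ is odd and Hermitian. Write $\Psi_+:E^+\to E^-$ for its component.

### 6.3. Removing the potential

On the unit sphere $S^2$, take the homogeneous line bundles $L_\pm$ of degree $\pm1$. The Dirac operator twisted by $L_\pm$ has a one-dimensional kernel. It is spanned by a nowhere vanishing section $\zeta_\pm$ of $L^2$-norm $1$ and chirality $\pm$. Clifford multiplication by complex covectors maps a nonzero positive spinor onto all negative spinors. So there is a $\operatorname{Hom}(L_+,L_-)$-valued 1-form $\varpi$ with $\langle\operatorname{cl}(\varpi)\zeta_+,\zeta_-\rangle_{L^2}=1$.

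Give $M\times S^2$ the product metric in which the sphere has radius $\varepsilon$. On the bundle $(E^+\boxtimes L_+)\oplus(E^-\boxtimes L_-)$, add to the product connection the skew-Hermitian form
$$\varepsilon\big(\Psi_+\otimes\varpi-(\Psi_+\otimes\varpi)^*\big).$$
After rescaling the sphere to radius $1$, the twisted Dirac operator on $\widetilde M\times S^2$ is
$$\widehat D_\varepsilon=\gamma_SD^E+\varepsilon^{-1}D_S+Z .$$
Here $\gamma_S$ is the chirality operator on $S^2$, and $D_S$ is the Dirac operator on $S^2$ twisted by $L_\pm$. The term $Z=\Psi_+\otimes\operatorname{cl}(\varpi)+(\Psi_+\otimes\operatorname{cl}(\varpi))^*$ is bounded and independent of $\varepsilon$.

Define $J(u_+,u_-)=(u_+\otimes\zeta_+,u_-\otimes\zeta_-)$. Then $J^*ZJ=\Psi$, so
$$\widehat D_\varepsilon J-JD_T=(1-JJ^*)ZJ .$$
This gives (iv). The identity
$$(\widehat D_\varepsilon-Z)^2=(D^E)^2+\varepsilon^{-2}D_S^2$$
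gives (iii), since $JJ^*$ is the projection onto $\ker D_S$. It also gives (ii), by comparison with $\varepsilon=1$. Condition (i) again follows from unit propagation speed.

By Lemma 4.2, for small $\varepsilon$ the twisted Dirac operator $\widehat D_\varepsilon$ is resonant and its spectrum misses $[-\sigma,\sigma]$. The factor $S^2$ changes neither the fundamental group nor the lengths $|g|$. So (6.1) and (6.2) give $\sigma(\widehat D_\varepsilon)>\theta\delta_G$. By (4.1), the eta integral diverges exponentially. This proves Theorem B. $\square$
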